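\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\title{Pointed carriers and the extensive completion\\ of a distributive category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\T}{\mathscr T}
\newcommand{\Pt}{\mathscr P}
\newcommand{\Dpar}{\mathscr D_{+1}}
\newcommand{\Total}{\mathsf{Total}}
\newcommand{\Dist}{\mathsf{Dist}}
\DeclareMathOperator{\dom}{dom}
\newcommand{\cond}[3]{(#1\mathrel{?}#2:#3)}
\newcommand{\rs}{\mathbin{\restriction}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\copair}[2]{\langle #1|#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

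\begin{abstract}
Cockett and Lack showed that the extensive completion of a distributive
category $\D$ is obtained from the Kleisli category of the monad $+1$ by
splitting the restriction idempotents and keeping the total maps.

We give a short and elementary proof of this theorem. Every object of the
resulting category is isomorphic to one whose underlying object has a global
point, and a morphism into such an object is just a map of $\D$, taken up to
agreement on a predicate. Products, coproducts, extensivity, and the universal
property can then all be handled with ordinary maps of $\D$.
\end{abstract}


\section{Introduction}

In a distributive category $\D$ one can branch on a predicate $a:A\to 1+1$,
but there need be no object which is ``the part of $A$ where $a$ holds''. In an
extensive category this part exists, and is a summand of $A$. The
\emph{extensive completion} of $\D$ supplies the missing objects universally.
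It is an extensive category $\T$ with finite products, together with a functor
$N:\D\to\T$ preserving finite products and coproducts, such that composition
with $N$ is an equivalence
\[ \Dist(\T,\E)\longrightarrow\Dist(\D,\E) \]
for every extensive category $\E$ with finite products. Here $\Dist(\D,\E)$
consists of the functors preserving finite products and coproducts, which we
call \emph{distributive}, and all natural transformations between them.

The following are the closest earlier constructions.

\begin{enumerate}[A.]
\item Cockett \cite{cockett} embedded a distributive category into one in which
every predicate determines a subobject, and from there passed in a second step
to an extensive category.
\item Cockett and Lack \cite{extcomp} proved that the extensive completion
exists, by an explicit construction.
\item In \cite[Section~5.4]{restiii} they identified the completion as
$\Total(K_r(\Dpar))$: form the Kleisli category $\Dpar$ of the monad $+1$,
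split its restriction idempotents, and take the total maps. Their proof obtains
extensivity from a theory of decisions in restriction categories, products from
a theory of copy categories and copy monads, and the universal property from
the effective completion of classifying monads developed in \cite{restii}.
\item In another setting, Joyal formed a category whose objects are the
decidable predicates of a Skolem theory, and whose morphisms are maps of the
theory, identified when they agree on the predicate; see \cite{maietti}.
Maietti and Rosolini \cite{mr} give a general construction of this kind for
doctrines.
\end{enumerate}

In this paper we prove the theorem in C without any of the three theories just
mentioned. An object of $\Total(K_r(\Dpar))$ is an object $A$ of $\D$, its
\emph{carrier}, with a predicate $a$. We may add a point to the carrier, and
declare the predicate false there, without changing the object up to
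isomorphism. Once the carrier of the codomain has a point, a partial map can be
made total by using that point as a default value. The category therefore has a
presentation in the style of D, provided that only carriers with a point are
used. In this presentation products and coproducts are computed on carriers,
and every morphism is the restriction of a map of $\D$, so that functors and
natural transformations extend simply by restriction. Just one morphism in the
whole proof has to be constructed as a partial map.

Objects with predicates come from the works above, default values are folklore,
and we claim no novelty for extending a functor by pulling back along
predicates. Our contribution is the reduction to pointed carriers and the proof
built on it. We quote only the fact that $\Dpar$ is a restriction category,
which is needed to state the theorem, and the standard facts (E1)--(E3) below.
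In particular nothing is used from \cite{extcomp}, whose existence theorem is
also reproved.

The reduction is made in Section~\ref{sect:predicates}. Products, coproducts,
and extensivity are treated in Section~\ref{sect:extensive}, and the universal
property in Section~\ref{sect:completion}.

\subsubsection*{Notation}

Pairing is written $\pair fg$ and copairing $\copair fg$, with projections
$\pi_1,\pi_2$ and injections $i,j$. We put $2=1+1$, with injections
$\top,\bot$, and $A^+=A+1$, with injections $\eta$ and $*$. A \emph{point} of
$B$ is a map $y:1\to B$, and $y$ also denotes any constant map $A\to 1\to B$.
An object is \emph{pointed} if it has a point; maps are never required to
preserve points.

A category with finite products and coproducts is \emph{distributive} if the
canonical maps $\delta:A\times B+A\times C\to A\times(B+C)$ are invertible. A
category $\E$ with finite coproducts is \emph{extensive} if the functors
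$+:\E/X\times\E/Y\to\E/(X+Y)$ are equivalences. For a category $\E$ with finite
products and coproducts we use the following facts from \cite{CLW}.
\begin{enumerate}
\item[(E1)] If $\E$ is extensive, pullbacks of $\top,\bot:1\to2$ along any map
exist, and in a commutative diagram
\[
\xymatrix@R1.4pc{
X \ar[r] \ar[d] & Z \ar[d] & Y \ar[l] \ar[d] \\
1 \ar[r]_{\top} & 2 & 1 \ar[l]^{\bot} }
\]
the top row is a coproduct if and only if both squares are pullbacks. In
particular, the pullback of $\top$ along $\bot$ is initial.
\item[(E2)] If $+:\E\times\E\to\E/2$ is an equivalence, then $\E$ is extensive.
(Slice this equivalence over the object $(X,Y)$.)
\item[(E3)] If $\E$ is extensive, then it is distributive.
\end{enumerate}


\section{Predicates and partial maps}
\label{sect:predicates}

From now on $\D$ is a fixed distributive category. We first set up a way of
checking equations in $\D$, and then use it to describe $\Total(K_r(\Dpar))$.

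\subsection{Conditionals}

A \emph{predicate} on $A$ is a map $a:A\to2$. By distributivity,
$\pair1\top,\pair1\bot:A\to A\times2$ are the injections of a coproduct. So for
$f,g:A\to B$ there is a unique $c:A\times2\to B$ restricting to $f$ and $g$,
and we define the usual \emph{conditional} by $\cond afg=c\pair1a$. Directly
from the definition,
\begin{equation}\label{eq:cond}
\cond\top fg=f,\qquad \cond\bot fg=g,\qquad h\cond afg k=\cond{ak}{hfk}{hgk}.
\end{equation}

\begin{lemma}\label{lemma:cases}
Consider an equation between maps $A\to B$ whose sides are built from a
predicate $a$ and other maps with domain $A$ by pairing, postcomposition, and
conditionals. If it holds with $\top$ in place of $a$, and also with $\bot$ in
place of $a$, then it holds.
\end{lemma}

\begin{proof}
Replace $a$ by $\pi_2$ and each other map $f$ by $f\pi_1$. The two sides become
maps $A\times2\to B$. The three operations commute with precomposition, so by
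hypothesis these maps agree on $\pair1\top$ and $\pair1\bot$. Hence they are
equal, and we precompose with $\pair1a$.
\end{proof}

We say that such an equation holds \emph{by cases} on $a$. For example
$\cond aff=f$ and $\cond a\top\bot=a$. By repeated cases, that is, by truth
tables, the operations $a\wedge b=\cond ab\bot$ and $\neg a=\cond a\bot\top$
make the predicates on $A$ into a Boolean algebra. By \eqref{eq:cond},
precomposition preserves these operations.

\subsection{The category of total maps}

A map from $A$ to $B$ in $\Dpar$ is a map $u:A\to B^+$ in $\D$, and composition
is given by $v\bullet u=\copair v*u$. For such a $u$, a map $f:A\to B$, and a
predicate $a$ on $A$, put
\[
a^+=\copair a\bot,\qquad \dom u=\top^+u,\qquad
f\rs a=\cond a{\eta f}*,\qquad e_a=1_A\rs a .
\]
Then
\begin{equation}\label{eq:rs}
\begin{gathered}
\dom(f\rs a)=a,\qquad v\bullet(f\rs a)=\cond a{vf}*,\\
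(g\rs b)\bullet(f\rs a)=gf\rs(a\wedge bf).
\end{gathered}
\end{equation}
The first two equations come from \eqref{eq:cond}, and the third follows from
the second by cases on $a$.

By \cite[Section~2.1.3]{resti}, $\Dpar$ is a restriction category, in which the
restriction $\overline u$ of $u$ is
\[
\xymatrix@C3pc{
A \ar[r]^-{\pair1u} & A\times B^+ \ar[r]^-{\delta^{-1}} &
A\times B+A\times1 \ar[r]^-{\pi_1+!} & A^+ .}
\]
The composite of the last two arrows agrees on both summands with
$\cond{\top^+\pi_2}{\eta\pi_1}*$, so $\overline u=e_{\dom u}$. Since
$\dom e_a=a$, the assignment $a\mapsto e_a$ is a bijection from predicates to
restriction idempotents.

For a restriction category $\mathbf X$, the objects of $\Total(K_r(\mathbf X))$
are by definition the restriction idempotents, and the morphisms $e\to e'$ are
the maps $u$ with $\overline u=e$ and $e'u=u$. Thus $\T=\Total(K_r(\Dpar))$ is
the following category:
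\begin{itemize}
\item an object is a pair $(A,a)$, where $a$ is a predicate on the carrier $A$;
\item a morphism $(A,a)\to(B,b)$ is a map $u:A\to B^+$ with $\dom u=a$ and
$e_b\bullet u=u$;
\item composition is $\bullet$, and the identity on $(A,a)$ is $e_a$.
\end{itemize}
The canonical functor $N:\D\to\T$ is given by $NA=(A,\top)$ and $Nf=\eta f$.

\subsection{Pointed carriers}

The rest of the paper uses $\T$ only through the following lemma.

\begin{lemma}\label{lemma:key}~
\begin{enumerate}[(i)]
\item If $f:A\to B$ satisfies $a\le bf$, then $[f]=f\rs a$ is a morphism
$(A,a)\to(B,b)$. We have $[g][f]=[gf]$ and $Nf=[f]$. For $a'\le a$, the
morphism $[1]:(A,a')\to(A,a)$ is monic, and it is the identity if $a'=a$.
\item If $B$ has a point $y$, then every morphism $(A,a)\to(B,b)$ has the form
$[f]$, and $[f]=[g]$ if and only if $\cond afy=\cond agy$.
\item For any coproduct $A+C$, the morphism
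$[i]:(A,a)\to(A+C,\copair a\bot)$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is immediate from \eqref{eq:rs} and the definitions; $[1]=e_{a'}$ is
monic because $e_{a'}\bullet u=u$ for every morphism $u$ into $(A,a')$.

(ii) Let $r=\copair1y:B^+\to B$. Then $r\rs\top^+$ is the identity of $B^+$ in
$\D$, as one sees on each summand. Precomposing with a morphism
$u:(A,a)\to(B,b)$ gives $u=f\rs a$, where $f=ru$. Moreover
$a=\dom(e_b\bullet u)=a\wedge bf$ by \eqref{eq:rs}, so $u=[f]$. For any $f$,
the maps $f\rs a$ and $\cond afy$ determine each other, since
$r(f\rs a)=\cond afy$ and, by cases, $f\rs a=\cond afy\rs a$.

(iii) Let $v=\copair{e_a}*:A+C\to A^+$. Then $\dom v=\copair a\bot$ and
$e_a\bullet v=v$, so $v$ is a morphism in the opposite direction to $[i]$. By
\eqref{eq:rs},
\[
v\bullet[i]=\cond a{e_a}*=e_a,\qquad
[i]\bullet v=\copair{i\rs a}*=e_{\copair a\bot}. \qedhere
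\]
\end{proof}

In particular $[\eta]:(A,a)\to(A^+,a^+)$ is invertible, and $A^+$ is pointed.
So $\T$ is equivalent to its full subcategory $\Pt$ of objects with pointed
carrier, and the morphisms of $\Pt$ are equivalence classes of maps of $\D$.

\begin{remark}
The point is needed in (ii). When $\D$ is the category of sets, there is an
isomorphism $(1,\bot)\to(0,\top)$, but no function $1\to0$.
\end{remark}


\section{Products, coproducts, and extensivity}
\label{sect:extensive}

In this section we show that $\T$ is an extensive category with finite
products, and that $N$ is distributive.

\begin{proposition}\label{prop:products}
The object $N1$ is terminal in $\T$, and $(A\times B,\,a\pi_1\wedge b\pi_2)$,
with projections $[\pi_1]$ and $[\pi_2]$, is a product of $(A,a)$ and $(B,b)$.
In particular $N$ preserves finite products.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lemma:key}(ii), since $1$ is pointed.

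Suppose that $A$ and $B$ have points $x$ and $y$. Given $[f]:(C,c)\to(A,a)$ and
$[g]:(C,c)\to(B,b)$, we have $c\le af\wedge bg$, so $[\pair fg]$ is a
factorization through the proposed product. It is the only one, by
Lemma~\ref{lemma:key}(ii) and the equation
\[ \cond c{\pair fg}{\pair xy}=\pair{\cond cfx}{\cond cgy}. \]

For arbitrary $A$ and $B$, distributivity makes
$\eta\times\eta:A\times B\to A^+\times B^+$ a coproduct injection. The
predicate $a^+\pi_1\wedge b^+\pi_2$ is $a\pi_1\wedge b\pi_2$ on this summand,
and $\bot$ on the other three. By Lemma~\ref{lemma:key}(iii), $[\eta\times\eta]$
and the two maps $[\eta]$ form an isomorphism from our diagram to the product
diagram for $(A^+,a^+)$ and $(B^+,b^+)$.
\end{proof}

Both the coproducts and their extensivity come from one diagram.

\begin{lemma}\label{lemma:split}
For predicates $a$ and $p$ on $A$, the top row of
\begin{equation}\label{eq:split}
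\vcenter{\xymatrix@C3pc{
(A,a\wedge p) \ar[r]^-{[1]} \ar[d] & (A,a) \ar[d]^{[p]} &
(A,a\wedge\neg p) \ar[l]_-{[1]} \ar[d] \\
N1 \ar[r]_{N\top} & N2 & N1 \ar[l]^{N\bot} }}
\end{equation}
is a coproduct, and both squares are pullbacks.
\end{lemma}

\begin{proof}
It is enough to test the coproduct against objects $(B,b)$ with $B$ pointed.
Given $[f]:(A,a\wedge p)\to(B,b)$ and $[g]:(A,a\wedge\neg p)\to(B,b)$, put
$h=\cond pfg$. Then
\[
a\wedge bh=\cond p{a\wedge p\wedge bf}{a\wedge\neg p\wedge bg}
=\cond p{a\wedge p}{a\wedge\neg p}=a,
\]
where the outer equations hold by cases on $p$. So $[h]:(A,a)\to(B,b)$ is
defined. Again by cases on $p$, we have $h\rs(a\wedge p)=f\rs(a\wedge p)$ and
$h\rs(a\wedge\neg p)=g\rs(a\wedge\neg p)$, so $[h]$ restricts to $[f]$ and
$[g]$. It is the only such morphism, since every $k:A\to B$ satisfies
\[ k\rs a=\cond p{k\rs(a\wedge p)}{k\rs(a\wedge\neg p)}. \]

For the pullbacks we may assume that $A$ is pointed, since replacing $A,a,p$ by
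$A^+,a^+,p^+$ gives an isomorphic diagram. Consider $[f]:(C,c)\to(A,a)$. By
Lemma~\ref{lemma:key}(ii), with the point $\bot$ of $2$, we have $[pf]=[\top]$
if and only if $c\wedge pf=c$. As $c\le af$, this says that
$c\le(a\wedge p)f$, so that $f$ defines a morphism into $(A,a\wedge p)$. Thus
the left square commutes and, $[1]$ being monic, is a pullback. Likewise
$[pf]=[\bot]$ if and only if $c\wedge pf=\bot$, that is,
$c\le(a\wedge\neg p)f$; this deals with the right square.
\end{proof}

\begin{proposition}\label{prop:extensive}
Every object $(A,\bot)$ is initial in $\T$, and $(A+B,\copair ab)$, with
injections $[i]$ and $[j]$, is a coproduct of $(A,a)$ and $(B,b)$. The functor
$N$ preserves finite coproducts, and $\T$ is extensive.
\end{proposition}

\begin{proof}
If $B$ has a point $y$, then $[y]$ is the only morphism $(A,\bot)\to(B,b)$, by
Lemma~\ref{lemma:key}(ii). So $(A,\bot)$ is initial. This includes $N0$, since
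there is just one predicate on $0$.

Apply Lemma~\ref{lemma:split} to $(A+B,\copair ab)$ with $p=\copair\top\bot$.
The outer objects in the top row are $(A+B,\copair a\bot)$ and
$(A+B,\copair\bot b)$, which Lemma~\ref{lemma:key}(iii) identifies with $(A,a)$
and $(B,b)$. Thus $[i]$ and $[j]$ form a coproduct, and they are the pullbacks
of $N\top$ and $N\bot$ along $[p]$. Taking $a=\top$ and $b=\top$ shows that $N$
preserves binary coproducts; in particular $N2=N1+N1$.

Now consider $+:\T\times\T\to\T/N2$. A morphism $X+Y\to X'+Y'$ over $N2$ is a
pair of morphisms $X\to X'+Y'$ and $Y\to X'+Y'$ lying over $N\top$ and $N\bot$.
By the pullbacks just found, this is the same as a pair $X\to X'$ and
$Y\to Y'$, so the functor is fully faithful. It is essentially surjective by
Lemma~\ref{lemma:split}, because $2$ is pointed and so every morphism into $N2$
has the form $[p]$. By (E2), $\T$ is extensive.
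\end{proof}


\section{The extensive completion}
\label{sect:completion}

Let $\E$ be an extensive category with finite products. We extend first
functors, and then natural transformations, along $N$.

\begin{proposition}\label{prop:functors}
Every distributive functor $G:\D\to\E$ is isomorphic to the composite of $N$
with a distributive functor $\T\to\E$.
\end{proposition}

\begin{proof}
By (E3), $\E$ has conditionals. We take $G1$ and $G2$ as its objects $1$ and
$2$. Since $G$ preserves the products and coproducts from which conditionals
are defined, for each $x:X\to GA$ we have
\begin{equation}\label{eq:G}
G\cond afg\circ x=\cond{Ga\circ x}{Gf\circ x}{Gg\circ x}.
\end{equation}
Hence $a\mapsto Ga\circ x$ is a homomorphism of Boolean algebras. Say that $x$
\emph{satisfies} $a$ if $Ga\circ x=\top$. Then $x$ satisfies $a\wedge b$ just
when it satisfies both $a$ and $b$, and it satisfies $\neg a$ just when
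$Ga\circ x=\bot$.

We define a functor $H:\Pt\to\E$. Let $m_a:H(A,a)\to GA$ be the pullback of
$\top$ along $Ga$. It is monic, and $x$ factors through it if and only if $x$
satisfies $a$. Given $[f]:(A,a)\to(B,b)$, the map $m_a$ satisfies $a$ and hence
$bf$, so there is a unique $H[f]$ with
\[ m_b\circ H[f]=Gf\circ m_a . \]
If $y$ is a point of $B$, then $Gf\circ m_a=G\cond afy\circ m_a$ by
\eqref{eq:G}. So by Lemma~\ref{lemma:key}(ii), $H[f]$ depends only on $[f]$.
Functoriality follows from uniqueness.

The object $H(1,\top)\cong G1$ is terminal. A map into
$G(A\times B)\cong GA\times GB$ satisfies $a\pi_1\wedge b\pi_2$ just when its
components satisfy $a$ and $b$, so $H$ preserves binary products. The object
$H(1,\bot)$ is the pullback of $\top$ along $\bot$, and so is initial. By the
proof of Proposition~\ref{prop:extensive}, every binary coproduct in $\Pt$ is
isomorphic to the top row of a diagram \eqref{eq:split} with $A$ pointed. A map
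into $H(A,a)$ factors through $H(A,a\wedge p)$ or $H(A,a\wedge\neg p)$ just
when its composite with $Gp\circ m_a$ is $\top$ or $\bot$, respectively. So $H$
sends this row to the pullbacks of $\top$ and $\bot$ along $Gp\circ m_a$, which
form a coproduct by (E1). Thus $H$ is distributive.

Let $R:\T\to\Pt$ be the equivalence which sends $(A,a)$ to $(A^+,a^+)$ and
transports morphisms along the isomorphisms $[\eta]$. Then $HR$ is
distributive, $RNA=(A^+,\top^+)$, and $RNf=[f+1]$. Since $G$ preserves the
coproduct $A+1$, (E1) shows that $G\eta:GA\to G(A^+)$ is a pullback of $\top$
along $G(\top^+)$. So there is a unique isomorphism $\theta_A:GA\to HRNA$ with
$m_{\top^+}\circ\theta_A=G\eta$. It is natural in $A$, because
$(f+1)\eta=\eta f$ and $m_{\top^+}$ is monic.
\end{proof}

\begin{proposition}\label{prop:transformations}
If $H,K:\T\to\E$ are distributive, then every natural transformation
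$\alpha:HN\to KN$ is $\beta N$ for a unique natural transformation
$\beta:H\to K$.
\end{proposition}

\begin{proof}
Write $n_a$ for $[1]:(A,a)\to NA$, and apply $K$ to the diagram
\eqref{eq:split} for the object $NA$ and the predicate $a$. Both rows remain
coproducts and $KN1$ is terminal. So by (E1), $Kn_a$ is the pullback of
$KN\top$ along $KNa$; in particular it is monic. Naturality of $\alpha$ gives
\[
KNa\circ\alpha_A\circ Hn_a=\alpha_2\circ H(Na\circ n_a)
=\alpha_2\circ HN\top\circ H!=KN\top\circ\alpha_1\circ H!\,,
\]
so there is a unique $\beta_{(A,a)}$ with
\[ Kn_a\circ\beta_{(A,a)}=\alpha_A\circ Hn_a . \]
Any natural $\beta$ with $\beta N=\alpha$ must satisfy this equation, which
proves uniqueness. As $n_\top$ is an identity, we do have
$\beta_{NA}=\alpha_A$.

For $[f]:(A,a)\to(B,b)$ we have $n_b\circ[f]=Nf\circ n_a$, and therefore
\[
Kn_b\circ K[f]\circ\beta_{(A,a)}=KNf\circ\alpha_A\circ Hn_a
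=\alpha_B\circ HNf\circ Hn_a=Kn_b\circ\beta_{(B,b)}\circ H[f].
\]
Cancelling $Kn_b$ shows that $\beta$ is natural with respect to $[f]$. By
Lemma~\ref{lemma:key}, every morphism of $\T$ has the form $[\eta]^{-1}[f]$, so
$\beta$ is natural.
\end{proof}

Together these give the theorem of \cite[Section~5.4]{restiii}.

\begin{theorem}[Cockett and Lack]\label{thm:main}
For any distributive category $\D$, the category $\T=\Total(K_r(\Dpar))$ is
extensive and has finite products, the functor $N:\D\to\T$ is distributive, and
composition with $N$ is an equivalence $\Dist(\T,\E)\to\Dist(\D,\E)$ for every
extensive category $\E$ with finite products. That is, $N$ is the unit at $\D$
of a left biadjoint to the inclusion of extensive categories with finite
products into distributive categories.
\end{theorem}

\begin{proof}
The first two assertions are Propositions~\ref{prop:products}
and~\ref{prop:extensive}. Composition with $N$ is essentially surjective by
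Proposition~\ref{prop:functors}, and fully faithful by
Proposition~\ref{prop:transformations}.
\end{proof}


\begin{thebibliography}{9}

\bibitem{CLW}
A.~Carboni, S.~Lack, and R.F.C.~Walters,
Introduction to extensive and distributive categories,
{\em J. Pure Appl. Algebra} 84:145--158, 1993.

\bibitem{cockett}
J.R.B.~Cockett,
Introduction to distributive categories,
{\em Math. Structures Comput. Sci.} 3:277--307, 1993.

\bibitem{extcomp}
J.R.B.~Cockett and S.~Lack,
The extensive completion of a distributive category,
{\em Theory Appl. Categ.} 8:541--554, 2001.

\bibitem{resti}
J.R.B.~Cockett and S.~Lack,
Restriction categories I: Categories of partial maps,
{\em Theoret. Comput. Sci.} 270:223--259, 2002.

\bibitem{restii}
J.R.B.~Cockett and S.~Lack,
Restriction categories II: Partial map classification,
{\em Theoret. Comput. Sci.} 294:61--102, 2003.

\bibitem{restiii}
J.R.B.~Cockett and S.~Lack,
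Restriction categories III: colimits, partial limits, and extensivity,
{\em Math. Structures Comput. Sci.} 17:775--817, 2007. Section numbers refer to
arXiv:math/0610500.

\bibitem{maietti}
M.E.~Maietti,
Joyal's arithmetic universe as list-arithmetic pretopos,
{\em Theory Appl. Categ.} 24:39--83, 2010.

\bibitem{mr}
M.E.~Maietti and G.~Rosolini,
Elementary quotient completion,
{\em Theory Appl. Categ.} 27:445--463, 2013; arXiv:1206.0162.

\end{thebibliography}

\end{document}
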